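\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}

\title{Brownian motion correlation in the peanosphere for all angles and all monotone explorations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the mating of trees, a Liouville quantum gravity surface is swept by a space-filling $\SLE_{\kappa'}$ whose two boundaries are flow lines at angle $\pi$ from each other. Their lengths form a Brownian motion with correlation $-\cos(4\pi/\kappa')$. We show that neither the angle nor the curve is special. Let $\kappa'>4$ and $\theta\in(0,\pi]$. For every non-anticipating exploration which is monotone for the order defined by two families of flow lines at angle $\theta$, the two boundary lengths form a Brownian motion with correlation $\cos((1-4/\kappa')\theta)$ and explicit variance. The exploration need not follow a curve. We also prove that the Brownian motions of space-filling SLEs in different directions define the same white noise, up to an explicit rotation. This determines their cross-correlations and yields the $p$-$\theta$ relation of Ang, Sun, and Yu without Liouville conformal field theory.
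\end{abstract}

\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.25cm plus1mm minus1mm}

\section{Introduction}

Let $\gamma\in(0,2)$ and let $h$ be a variant of the Gaussian free field (GFF). The $\gamma$-Liouville quantum gravity (LQG) surface described by $h$ carries an area measure, obtained by regularizing $e^{\gamma h}\,dx\,dy$ \cite{DS}, and a length measure on $\SLE_{\gamma^2}$-type curves. The peanosphere construction of Duplantier, Miller, and Sheffield \cite{DMS} explores such a surface by an independent space-filling $\SLE_{\kappa'}$, where $\kappa'=16/\gamma^2$. When the curve is run at unit area speed, the lengths of its left and right boundaries evolve as a two-dimensional Brownian motion.

The correlation of this Brownian motion is $-\cos(4\pi/\kappa')$. This was shown in \cite{DMS} for $\kappa'\in(4,8]$, and by Gwynne, Holden, Miller, and Sun \cite[Theorem~1.1]{GHMS} for $\kappa'>8$. Ang, Remy, and Sun \cite{ARS} later found the variance using Liouville conformal field theory (LCFT). There are now versions of the theorem for the sphere \cite{MS}, the disk \cite{AG}, radial SLE \cite{AY}, and the annulus \cite{DHTY}. In each of them the surface is explored along a space-filling SLE.

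The space-filling SLE runs between two trees of imaginary geometry flow lines \cite{IG4} whose angles differ by $\pi$. Trees at other angles appear in the scaling limits of bipolar orientations \cite{GHS}, Schnyder woods \cite{LSW}, and pattern-avoiding permutations \cite{Borga}. A flow line of intermediate angle is described in \cite{GHS} by a skew Brownian motion. The two constants in that description were computed by Ang, Sun, and Yu \cite{ASY} from the boundary three-point function of LCFT.

In this paper we compute the correlation for two trees at any angle $\theta\in(0,\pi]$. The two trees define a partial order on the surface. For $\theta=\pi$ the order is total, so the space-filling SLE is the only way to explore monotonically. For $\theta<\pi$ there are many ways. Our main result is that all those which do not look ahead produce a Brownian motion, always with correlation $\cos((1-4/\kappa')\theta)$. The main step is to show that It\^o integrals against the peanosphere Brownian motions of different directions agree up to a rotation.

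Several of the ideas have precedents. The partial order is the one underlying the skew Brownian permuton \cite{Borga} and the directed distances of \cite{BG}. The splitting of the Brownian motion along a flow line comes from \cite{GHS,LSW}. That different orders of exploring a single Brownian tree give the same process is the idea behind Jeulin's identity \cite{Jeulin}. Our non-anticipation condition is modeled on the strong martingales of Cairoli and Walsh \cite{CW}.

\subsection{Main results}\label{sec:main}

Fix $\kappa'>4$ and put
\[
\gamma=\frac4{\sqrt{\kappa'}},\qquad \chi=\frac2\gamma-\frac\gamma2,\qquad c=1-\frac4{\kappa'},\qquad \sigma^2=2\sin\frac{4\pi}{\kappa'} .
\]
Let $(\C,h,0,\infty)$ be a $\gamma$-quantum cone with area measure $\mu$, and let $\wh h$ be an independent whole-plane GFF modulo $2\pi\chi$. The flow line of $\wh h$ with angle $\alpha$ started at $w$ is called the \emph{$\alpha$-line from $w$}. Larger angles lie further to the left.

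For $\phi\in\R$, let $\eta_\phi$ be the whole-plane space-filling $\SLE_{\kappa'}$ whose future, when it hits $w$, is the sector between the lines from $w$ of angles $\phi-\pi/2$ (on the right) and $\phi+\pi/2$ (on the left). We parameterize $\eta_\phi$ by $\mu$ with $\eta_\phi(0)=0$. Let $t_\phi(w)$ be the time at which it hits $w$, and let $(L^\phi,R^\phi)$ be the change in its left and right boundary lengths relative to time $0$.

Now fix angles $a>b$ with $\theta:=a-b\in(0,\pi]$. Let $J(w)$ be the sector with the $a$-line from $w$ on its left and the $b$-line from $w$ on its right. Put $\phi_1=a-\pi/2$ and $\phi_2=b+\pi/2$, and abbreviate the index $\phi_i$ to $i$. Then
\begin{equation}\label{eq:J}
J(w)=\{z: t_1(z)\ge t_1(w),\ t_2(z)\ge t_2(w)\}.
\end{equation}
We write $w\preceq z$ if $z\in J(w)$. We also set $J^-(w)=\{z:z\preceq w\}$ and $J(P)=\bigcup_{w\in P}J(w)$.

We allow an extra random variable $\xi$, independent of $(h,\wh h)$. For $w\notin J^-(0)$, the \emph{outside of $w$} consists of $\xi$ and the quantum surface $\C\setminus J(w)$, decorated by $\wh h$ and marked at $w$, $\infty$ and $0$. A quantity is \emph{determined by the outside of $w$} if it agrees $\P(d\omega)\mu(dw)$-a.e.\ with a measurable function of these data.

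\begin{defn}\label{def:expl}
A \emph{$\theta$-exploration} is a measurable function $T:\C\to[0,\infty]$, defined $\mu$-a.e.\ and depending on $(h,\wh h,\xi)$, with the following properties.
\begin{enumerate}[(i)]
\item $T=0$ on $J^-(0)$, and for each $t\ge0$ the set $\{0<T\le t\}$ is bounded and has quantum area $t$.
\item $T(z)\le T(w)$ whenever $z\preceq w$.
\item For $w\notin J^-(0)$, the number $T(w)$ and the function $T\wedge T(w)$ are determined by the outside of $w$.
\end{enumerate}
\end{defn}

One should think of $T(w)$ as the time at which $w$ is explored. Condition (iii) says that the exploration does not use the sector $J(w)$ before it reaches $w$.

The simplest example is $T=\max(t_\phi,0)$ with $\phi\in[\phi_1,\phi_2]$. For an example of a different kind, take $T=0$ off $J(0)$, which is a quantum wedge of weight $2c\theta/\pi$. Order the points $w\in J(0)$ by the area $\mu(J(0)\cap J^-(w))$, breaking ties with $t_1$, and let $T(w)$ be the area of the set of points preceding $w$. This is a breadth-first exploration. The area of $J(0)\cap J^-(w)$ may be replaced here by any increasing functional of that surface. The definition also allows rules which adapt to everything explored so far.

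The boundary of $\{T>t\}$ need not consist of flow lines, so we measure it by inscribed staircases. Given everything else, let $\Pi$ be a Poisson process on $\C\times(0,\infty)$ with intensity $\mu\otimes du$. Let $\Pi_N\subset\C$ be the set of its points with label $u\le N$, and put
\[
D^N_t=J(\Pi_N\cap\{T>t\}).
\]
The boundary of $D^N_t$ is made of pieces of $a$-lines and $b$-lines, and $D^N_0\setminus D^N_t$ is bounded. Let $L^N_t$ (resp.\ $R^N_t$) be the net change between times $0$ and $t$ in the total quantum length of the $a$-pieces (resp.\ $b$-pieces). A formula is given in Section~\ref{sec:stairs}.

\begin{theorem}\label{thm:main}
Let $\kappa'>4$ and $\theta\in(0,\pi]$, and let $T$ be any $\theta$-exploration. As $N\to\infty$, $(L^N,R^N)$ converges locally uniformly in probability to a process $(L,R)$ which does not depend on $\Pi$. This process is a two-dimensional Brownian motion with
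\begin{equation}\label{eq:cov}
\Corr(L_t,R_t)=\cos\Big(\Big(1-\frac4{\kappa'}\Big)\theta\Big),\qquad
\Var L_t=\Var R_t=\frac{2\sin(4\pi/\kappa')}{\sin^2(c\theta)}\,t .
\end{equation}
Moreover, its increments after time $t$ are independent of every event $E$ for which $\1_E\1_{\{T(w)>t\}}$ is determined by the outside of $w$.
\end{theorem}

For $\theta=\pi$ and $T=\max(t_1,0)$ we have $(L,R)=(L^1,R^1)$, and \eqref{eq:cov} is the correlation of \cite{DMS,GHMS} with the variance of \cite{ARS}. We use this case as an input: it fixes the values of $c$ and $\sigma$.

Our second result compares different directions. By \emph{planar Brownian motion} we mean a complex process whose real and imaginary parts are independent Brownian motions of variance $\sigma^2t$. The known case of \eqref{eq:cov} says exactly that
\[
Z^\phi:=e^{ic(\phi-\pi/2)}R^\phi-e^{ic(\phi+\pi/2)}L^\phi
\]
is a planar Brownian motion. For each $\phi$, fix any filtration $(\mcl F^\phi_t)_{t\in\R}$ such that the increments of $Z^\phi$ before $t$ are $\mcl F_t^\phi$-measurable and those after $t$ are independent of $\mcl F^\phi_t$. A random function $f:\C\to\R$ is \emph{$\phi$-predictable} if $f\circ\eta_\phi$ agrees a.e.\ with a predictable process. We then write $\int f\,dZ^\phi$ for the It\^o integral $\int_\R f(\eta_\phi(t))\,dZ^\phi_t$.

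\begin{theorem}\label{thm:noise}
Let $|\phi-\psi|<\pi$. Let $f$ be $\phi$-predictable and let $\wt f$ be $\psi$-predictable, both a.s.\ in $L^2(\mu)$ with bounded support. Then, almost surely on the event that $f=\wt f$ $\mu$-a.e.,
\[
\int f\,dZ^\phi=\int\wt f\,dZ^\psi .
\]
\end{theorem}

In particular, if $f=\wt f$ and $0<\E\int f^2d\mu<\infty$, then
\[
\Corr\Big(\int f\,dL^\phi,\int f\,dR^\psi\Big)=\cos\big(c(\pi+\psi-\phi)\big),
\]
and for two $L$'s or two $R$'s the correlation is $\cos(c(\psi-\phi))$. The two theorems are linked as follows.

\begin{prop}\label{prop:link}
In Theorem~\ref{thm:main}, let $\theta<\pi$ and $\phi\in[\phi_1,\phi_2]$. Let $\tau$ be a finite random time, not depending on $\Pi$, such that $\{T>0\}$ and $\{T>\tau\}$ are $\phi$-predictable. Then
\[
e^{icb}R_\tau-e^{ica}L_\tau=\int\1_{\{0<T\le\tau\}}\,dZ^\phi .
\]
In particular, for $T=\max(t_\phi,0)$ the staircase lengths recover $Z^\phi$.
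\end{prop}

\begin{remark}
The ranges of angles cannot be enlarged. For $\theta>\pi$ the sectors no longer define an order. Theorem~\ref{thm:noise} fails for $\psi=\phi+\pi$: then $\eta_\psi$ is the time reversal of $\eta_\phi$, and for $f=\1_{\eta_\phi([0,1])}$ the two integrals are mirror images of each other.

Nor can monotonicity simply be dropped. Suppose that only $\eta_\phi([0,1])$ and $\eta_\phi([2,3])$ are unexplored. When these sets do not touch, the increments of $L^\phi$ across them can be read from the explored region. If in that case we first fill the one with the larger increment, and otherwise first fill $\eta_\phi([0,1])$, then the change in left length at time $1$ has positive mean.
\end{remark}

\subsection{Preliminaries}

\subsubsection{Basic notation}

Identities and inclusions between subsets of $\C$ are up to $\mu$-null sets. The points we consider are the origin, $\mu$-typical points, or points of $\Pi$, so their flow lines and hitting times are a.s.\ well defined. We write $x^\pm=\max(\pm x,0)$.

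For each $\phi$, the times $t_\phi(w)$ of the points of $\Pi$, with their labels, form a Poisson process independent of $\mcl F^\phi_\infty$. We may therefore add them to every $\mcl F^\phi_t$. We often use the \emph{local property} of the It\^o integral: if two predictable integrands agree a.e.\ on some event, then their integrals agree a.s.\ on that event.

\subsubsection{Flow lines and space-filling SLE}

We use the following facts from \cite[Theorems 1.7, 1.9, 1.11, 1.16 and Section 4.3]{IG4} and \cite[Section 1.4]{DMS}.

\textbf{(P1)} Lines of equal angle merge, and lines from one point are cyclically ordered by their angles. The order in which $\eta_\phi$ visits two points is given by the side on which their $(\phi+\pi/2)$-lines merge, and equally by the side on which their $(\phi-\pi/2)$-lines merge. The curve $\eta_\phi$ is continuous, tends to $\infty$ in both time directions, and determines $\wh h$. The joint law of the lines is unchanged when a constant is added to all angles.

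\subsubsection{Quantum surfaces}

A \emph{decorated surface} is a triple $(D,h,\wh h)$, possibly with marked points, modulo conformal maps $g$ acting by
\[
(h,\wh h)\mapsto\big(h\circ g+(2/\gamma+\gamma/2)\log|g'|,\ \wh h\circ g-\chi\arg g'\big).
\]
We refer to \cite{DMS} for the definitions of quantum cones and wedges, including beaded wedges. We need the following three results.

\textbf{(P2)} The law of the decorated cone is invariant under adding a constant to $h$, and under moving the origin to $\eta_\phi(t)$ for fixed $t$. The process $(L^\phi,R^\phi)$ determines the decorated cone. It is a two-sided Brownian motion with correlation $\cos(c\pi)=-\cos(4\pi/\kappa')$ and variance $2/\sin(4\pi/\kappa')$ per unit time. See \cite[Theorems 1.9, 1.11 and Proposition 4.13]{DMS}, \cite[Theorem 1.1]{GHMS} and \cite[Theorem 1.3]{ARS}.

\textbf{(P3)} Two lines from $0$ whose angles differ by $\theta$ cut the decorated cone into two independent decorated surfaces. These are quantum wedges of weights $2c\theta/\pi$ and $2c(2\pi-\theta)/\pi$, and in particular have infinite area. Each is decorated by a GFF with flow line boundary data. A flow line of $\wh h$, run until it crosses into the other piece, is a flow line of that GFF. It is therefore determined by the piece, together with its quantum length. See \cite[Theorems 1.2 and 1.5]{DMS}, \cite[Theorem 1.2 and Section 7]{IG1} and \cite[Theorems 1.2 and 1.11]{IG4}.

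\textbf{(P4)} Fix $\phi,s\in\R$ and $\alpha\in(-\pi/2,\pi/2)$. For $t\ge s$, consider the point at which the $(\phi+\alpha)$-line from $\eta_\phi(s)$ crosses from $\eta_\phi((-\infty,t])$ into $\eta_\phi([t,\infty))$. Let $\ell_t$ be the quantum length of the line up to this point. Let $X_t$ be the quantum length of the boundary of $\eta_\phi((-\infty,t])$ from $\eta_\phi(t)$ to this point, counted positively on the right boundary and negatively on the left. Thus $X_t>0$ when $\eta_\phi(t)$ is to the left of the line.

Then $X$ is a constant multiple of a skew Brownian motion with parameter in $(0,1)$. It has the increments of $R^\phi$ during its positive excursions and those of $-L^\phi$ during its negative excursions. The process $\ell$ is a positive multiple of the local time of $X$ at $0$. The constants depend only on $\kappa'$ and $\alpha$. See \cite[Propositions 3.2 and 3.3]{GHS}. We do not use their values.

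\subsection{Staircases}\label{sec:stairs}

Suppose first that $\theta=\pi$. Conditions (i) and (ii) force $T=(t_1-\tau)^+$ for some $\tau\ge0$. Condition (iii) makes $\tau$ a stopping time for the filtration generated by $\xi$ and the past of $\eta_1$. Theorem~\ref{thm:main} then follows from (P2), (P3) and the strong Markov property. \emph{From now on $\theta<\pi$.}

Let $S$ be a finite nonempty subset of $\Pi_N\cup\{0\}$. List its minimal points for $\preceq$ as $w_1,\dots,w_n$, with $t_1$ increasing and hence $t_2$ decreasing. The $a$-line from $w_{i+1}$ crosses the $b$-line from $w_i$. Let $l_i$ and $r_i$ be their respective lengths up to the crossing. The boundary of $J(S)$ consists of these segments, the $a$-line from $w_1$, and the $b$-line from $w_n$. Measured relative to $J(0)$, its two lengths are
\begin{equation}\label{eq:LS}
L(S)=L^1_{t_1(w_1)}+\sum_{i<n}l_i,\qquad R(S)=R^2_{t_2(w_n)}+\sum_{i<n}r_i .
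\end{equation}
A \emph{polygon} is a set $U=J(S)\setminus J(S')$, where $S'\subset S$ are two such sets. We put
\[
L(U)=L(S')-L(S),\quad R(U)=R(S')-R(S),\quad Z(U)=e^{icb}R(U)-e^{ica}L(U).
\]
Proposition~\ref{prop:stokes} will show that these quantities depend only on $U$.

\begin{lemma}\label{lem:basic}
The following hold almost surely.
\begin{enumerate}[(a)]
\item The sets $J(w)\setminus J(w')$ and $J^-(w)\setminus J^-(w')$ are bounded.
\item Every bounded set lies in $J(z)\cap J^-(z')$ for some $z,z'\in\Pi_1$.
\item If $\emptyset\ne P'\subset P\subset\Pi_N\cup\{0\}$ and $P\setminus P'$ is finite, then $J(P)\setminus J(P')$ is a polygon. It equals $J(P\setminus P')\setminus J(S')$ for a finite $S'\subset P'$.
\item The surface $\C\setminus J(w)$ determines the orders in which $\eta_1$ and $\eta_2$ visit its points, and hence the relation $\preceq$ between them.
\end{enumerate}
\end{lemma}

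\begin{proof}
By \eqref{eq:J}, a point of either set in (a) is visited between $w$ and $w'$ by $\eta_1$ or by $\eta_2$. This gives (a). A bounded set lies in $\{|t_1|,|t_2|\le M\}$ for some $M$. Since $J(0)$ and $J^-(0)$ have infinite area, each contains a point of $\Pi_1$ with $|t_1|,|t_2|>M$. This gives (b).

For (c), pick $w'\in P'$ and choose $M$ with $|t_1|,|t_2|\le M$ on the bounded set $B=J(P\setminus P')\setminus J(w')$. Only finitely many points of $P'$ have $|t_1|\le M$ or $|t_2|\le M$. For any other point $z$, the sector $J(z)$ either contains $B$ or misses $B$. So finitely many points of $P'$ suffice.

For (d), note that if $z\notin J(w)$ then $J^-(z)$ is disjoint from $J(w)$. The boundary lines of $J^-(z)$, which have angles $\phi_1-\pi/2$ and $\phi_2+\pi/2$, therefore never cross into $J(w)$. Now apply (P3) and (P1).
\end{proof}

By (c), $U^N_t:=D^N_0\setminus D^N_t$ is a polygon, and the lengths in Theorem~\ref{thm:main} are $L^N_t=L(U^N_t)$ and $R^N_t=R(U_t^N)$. The unit vectors $e^{icb}$ and $-e^{ica}$ have inner product $-\cos(c\theta)$, and \eqref{eq:cov} is $\sigma^2t$ times the inverse of their Gram matrix. Our task is thus to show that
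\begin{equation}\label{eq:goal}
Z^N_t:=Z(U^N_t)\quad\text{converges to a planar Brownian motion.}
\end{equation}

\subsection{Outline}

In Section~\ref{sec:stokes} we express the side lengths of a polygon as an It\^o integral along $\eta_1$, and also as an It\^o integral along $\eta_2$. Both formulas involve the constants in (P4). In Section~\ref{sec:direction} we compare the two formulas, which determines the constants and proves Theorem~\ref{thm:noise}. In Section~\ref{sec:conclusion} we remove the points of $\Pi_N$ one at a time, embed the resulting lengths in a Brownian motion, and let $N\to\infty$ to obtain \eqref{eq:goal}.

\section{Boundary lengths as stochastic integrals}\label{sec:stokes}

Let $e_\pm=e^{\pm ic\pi/2}$ and let $Y^\phi=e^{-ic\phi}Z^\phi=R^\phi e_--L^\phi e_+$. Write $\delta=\phi_2-\phi_1=\pi-\theta$. This section is devoted to the following statement.

\begin{prop}\label{prop:stokes}
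For $|\alpha|<\pi/2$ there are constants $p_\alpha,q_\alpha>0$, depending only on $\kappa'$ and $\alpha$, such that the following holds with $v_\alpha=p_\alpha e_-+q_\alpha e_+$. Let $U$ be a random polygon. Then
\begin{align}
\int\1_U\,dY^1&=R(U)\,v_{\delta-\pi/2}-L(U)\,e_+&&\text{if $U$ is $\phi_1$-predictable},\label{eq:stokes1}\\
\int\1_U\,dY^2&=R(U)\,e_--L(U)\,v_{\pi/2-\delta}&&\text{if $U$ is $\phi_2$-predictable}.\label{eq:stokes2}
\end{align}
Moreover, a.s.\ every linear relation between indicators of polygons also holds between their lengths $L$ and between their lengths $R$.
\end{prop}

We start with two lemmas about a single flow line, in the notation of (P4).

\begin{lemma}\label{lem:adapted}
For $s<t$, the variables $X_t$ and $\ell_t$ are determined by the increments of $Y^\phi$ before time $t$. For $|\psi-\phi|<\pi$, so is the order in which $\eta_\psi$ visits $\eta_\phi(s)$ and $\eta_\phi(t)$.
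\end{lemma}

\begin{proof}
By (P2) and (P3), the past and the future of $\eta_\phi$ at time $t$ are independent decorated surfaces. They determine the increments of $Y^\phi$ before and after $t$, respectively. The past is a function of both families of increments by (P2), and it is independent of the second family. Hence it is a function of the first. By (P3), it determines $X_t$ and $\ell_t$.

If $\psi\ne\phi$, exactly one of $\psi\pm\pi/2$ has the form $\phi+\alpha$ with $|\alpha|<\pi/2$. The order is then given by the sign of the corresponding $X_t$.
\end{proof}

\begin{lemma}\label{lem:tanaka}
There are constants $p_\alpha,q_\alpha>0$ such that
\begin{equation}\label{eq:tanaka}
\int_s^t\1_{\{X>0\}}\,dR^\phi=X_t^+-p_\alpha\ell_t,\qquad \int_s^t\1_{\{X<0\}}\,dL^\phi=X_t^--q_\alpha\ell_t .
\end{equation}
Consequently,
\begin{align}
\int_s^t\1_{\{X>0\}}\,dY^\phi&=X_t^+e_-+(X_t^--L^\phi_t+L^\phi_s)e_+-\ell_tv_\alpha,\label{eq:left}\\
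\int_s^t\1_{\{X<0\}}\,dY^\phi&=(R^\phi_t-R^\phi_s-X_t^+)e_--X_t^-e_++\ell_tv_\alpha.\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Let $H^\epsilon$ be the indicator of the intervals which start when an excursion of $X$ first hits $\epsilon$ and stop when that excursion ends. Let $n^\epsilon_t$ be the number of these intervals completed by time $t$. By Lemma~\ref{lem:adapted}, $H^\epsilon$ is predictable, and by (P4),
\[
\int_s^tH^\epsilon\,dR^\phi=-\epsilon n^\epsilon_t+(X_t-\epsilon)H^\epsilon_t .
\]
In the clock $\ell$, the excursions reaching $\epsilon$ form a Poisson process of rate $p_\alpha/\epsilon$ for a constant $p_\alpha>0$. Hence $\epsilon n^\epsilon_t\to p_\alpha\ell_t$. Since $H^\epsilon\to\1_{\{X>0\}}$ boundedly, the first identity in \eqref{eq:tanaka} follows. The second is proved in the same way. The last two identities follow because $\{X=0\}$ has zero Lebesgue measure.
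\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stokes}]
First let $S$ consist of the points of $\Pi_N\cup\{0\}$ with prescribed ranks in the order $t_1$, counted from the origin. Then $J(S)$ is $\phi_1$-predictable by Lemma~\ref{lem:adapted}. Let $X^w,\ell^w$ be the processes of (P4) for $\eta_1$ and the $b$-line from $w$. Here $\alpha=\delta-\pi/2$, and we write $v=v_\alpha$.

In the notation of \eqref{eq:LS}, let $s_i=t_1(w_i)$ and $s_{n+1}=\infty$. For $t\in[s_i,s_{i+1})$, the point $w_i$ has the smallest value of $t_2$ among the points of $S$ visited so far. Hence $\eta_1(t)\in J(S)$ if and only if $X^{w_i}_t>0$. At time $s_{i+1}$ the left boundary of $\eta_1$ is the $a$-line from $w_{i+1}$, so for $i<n$,
\[
X^{w_i}_{s_{i+1}}=-l_i,\qquad \ell^{w_i}_{s_{i+1}}=r_i .
\]
The $b$-lines from $w_n$ and from $0$ merge. So for all large $t$ we have $X^{w_n}_t=X^0_t$ and $\ell^{w_n}_t=\ell^0_t+R^2_{t_2(w_n)}$.

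We now sum \eqref{eq:left} over the intervals $[s_i,s_{i+1}\wedge t]$, using the local property on each of the finitely many possibilities for the set of minimal points. For large $t$ this gives
\[
\int_{-\infty}^t\1_{J(S)}(\eta_1(u))\,dY^1_u=L(S)e_+-R(S)v+\Big[(X^0_t)^+e_-+\big((X^0_t)^--L^1_t\big)e_+-\ell^0_tv\Big].
\]
The bracket does not depend on $S$. Subtracting the same identity for $S'$ proves \eqref{eq:stokes1} for polygons with prescribed ranks.

There are countably many choices of ranks, and every polygon arises from one of them. The local property therefore gives \eqref{eq:stokes1} in general. It also gives the last assertion, because the integral is linear and $v,e_+$ are linearly independent over $\R$.

The proof of \eqref{eq:stokes2} is the mirror image. The curve $\eta_2$ visits $w_n,\dots,w_1$ in this order. For the $a$-line from $w_{i+1}$ we have $X=r_i$ and $\ell=l_i$ at time $t_2(w_i)$. Summing \eqref{eq:right} gives $L(S)v_{\pi/2-\delta}-R(S)e_-$ plus a term which does not depend on $S$.
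\end{proof}

\section{Change of direction}\label{sec:direction}

In this section we prove Theorem~\ref{thm:noise}. Any two distinct directions at distance less than $\pi$ are of the form $\phi_1,\phi_2$ for some $a$ and $b$. Let $M_\delta$ be the real-linear map of $\C$ with
\begin{equation}\label{eq:M}
M_\delta e_-=v_{\delta-\pi/2},\qquad M_\delta v_{\pi/2-\delta}=e_+ .
\end{equation}
We first prove the theorem with $M_\delta$ in place of a rotation.

\begin{prop}\label{prop:M}
Let $f,\wt f$ be as in Theorem~\ref{thm:noise}, with $\phi=\phi_1$ and $\psi=\phi_2$. Then $\int f\,dY^1=M_\delta\int\wt f\,dY^2$ a.s.\ on the event $\{f=\wt f\}$.
\end{prop}

\subsection{Riemann sums over polygons}

For $y\in\C$, let $\pi_N(y)$ be the point of $\Pi_N\cap J^-(y)$ with the largest value of $t_1$.

\begin{lemma}\label{lem:approx}
Let $f$ be a random function with $|f|\le1$ which does not depend on $\Pi$. For every bounded set $B$, we have $\int_B|f\circ\pi_N-f|\,d\mu\to0$ in probability. If $f$ has bounded support, then the functions $f\circ\pi_N$, $N\geq1$, are supported in a common bounded set.
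\end{lemma}

\begin{proof}
Identify points with their $t_1$-times. Let $t-\Gamma_1/N>t-\Gamma_2/N>\cdots$ be the points of $\Pi_N$ before $t$. Each $\Gamma_j$ has a Gamma law and is independent of $f$. We have $\pi_N(t)=t-\Gamma_K/N$ for a random index $K$, which is finite because $J^-(\eta_1(t))$ has infinite area. By the invariances in (P2), the law of $K$ depends on neither $t$ nor $N$. For all $k$ and $M$,
\[
\E\int_{-M}^M|f\circ\pi_N-f|\,dt\le4M\,\P[K>k]+\sum_{j\le k}\int_{-M}^M\E\,|f(t-\Gamma_j/N)-f(t)|\,dt .
\]
The sum tends to $0$ as $N\to\infty$, by continuity of translations in $L^1$. Letting $k\to\infty$ proves the first claim.

For the second, choose $z$ such that $J(z)$ contains the support of $f$, and choose $w\in\Pi_1$ which $\eta_1$ visits after this support. Then each $f\circ\pi_N$ vanishes off $J(z)\setminus J(w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:M}]
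By truncation we may assume that $f$ and $\wt f$ are bounded by a constant. Take a Poisson process $\Pi$ sampled afresh, so that it is not involved in $f$, $\wt f$ or their filtrations. For $w\in\Pi_N$, the set
\[
C_w=\{\pi_N=w\}=J(w)\setminus J(\Pi_N\cap\{t_1>t_1(w)\})
\]
is a polygon by Lemma~\ref{lem:basic}(c).

Both $\eta_1$ and $\eta_2$ visit all of $J^-(y)$ before $y$. By Lemma~\ref{lem:adapted}, the point $\pi_N(y)$ is therefore known, in either filtration, when $y$ is visited. So $f\circ\pi_N$ is $\phi_1$-predictable and $\wt f\circ\pi_N$ is $\phi_2$-predictable. Likewise, $C_w$ is $\phi_i$-predictable when $w$ is specified by its rank in the order $t_i$. Proposition~\ref{prop:stokes} gives
\begin{align*}
\int f\circ\pi_N\,dY^1&=\sum_{w\in\Pi_N}f(w)\big(R(C_w)v_{\delta-\pi/2}-L(C_w)e_+\big),\\
\int\wt f\circ\pi_N\,dY^2&=\sum_{w\in\Pi_N}\wt f(w)\big(R(C_w)e_--L(C_w)v_{\pi/2-\delta}\big),
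\end{align*}
where both sums are finite. On $\{f=\wt f\}$, the first sum is a.s.\ the image of the second under $M_\delta$. By Lemma~\ref{lem:approx}, the integrands converge in probability in $L^2(\mu)$ to $f$ and $\wt f$. Hence the integrals converge in probability, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noise}}

We need to show that $M_\delta$ is multiplication by $e^{ic\delta}$. We test it on the function
\[
g(w)=\1\big\{0\preceq w\ \text{ and }\ \mu(J^-(w)\cap\{t_1>0\})\le1\big\}.
\]
By Lemma~\ref{lem:adapted}, $g$ is $\phi$-predictable for every $\phi\in[\phi_1,\phi_2]$. Moving the origin to $w=\eta_1(t)$, we find
\[
\E\int g\,d\mu=\E\int_0^\infty\1\big\{\eta_1(-t)\in J^-(0),\ \mu\big(J^-(0)\cap\eta_1([-t,0])\big)\le1\big\}\,dt=1 .
\]
Since $J(0)$ has infinite area, $g(w)=0$ for some $w\in J(0)$. Then $g$ vanishes off $J(0)\setminus J(w)$, so its support is bounded.

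By It\^o's isometry, $\int g\,dY^\phi$ has covariance matrix $\sigma^2I$ for each $\phi\in[\phi_1,\phi_2]$. Proposition~\ref{prop:M} now shows that $M_\delta$ is orthogonal. Applying the same proposition to $g$ and the three pairs formed from $\phi_1$, $\phi_2$ and an intermediate direction, we also get
\begin{equation}\label{eq:group}
M_{\delta'+\delta''}=M_{\delta'}M_{\delta''}\qquad(\delta',\delta''>0,\ \delta'+\delta''<\pi).
\end{equation}
Each $v_\alpha$ points strictly between $e_-$ and $e_+$, which make the angle $c\pi<\pi$. By \eqref{eq:M}, $M_\delta$ therefore preserves orientation and is a rotation by an angle $\omega(\delta)\in(0,c\pi)$. By \eqref{eq:group}, $\omega$ is additive. Being positive, it is linear. For $\delta=\pi/2$, \eqref{eq:M} gives $M_\delta^2e_-=e_+$, so $\omega(\pi/2)=c\pi/2$. Hence $\omega(\delta)=c\delta$. Since $Z^\phi=e^{ic\phi}Y^\phi$, the theorem follows from Proposition~\ref{prop:M}. \qed

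The proof shows that $v_\alpha=e^{ic\alpha}$. Thus \eqref{eq:stokes1} reads $Z(U)=\int\1_U\,dZ^1$. More generally, for $\phi\in[\phi_1,\phi_2]$,
\begin{equation}\label{eq:stokes}
Z(U)=\int\1_U\,dZ^\phi\qquad\text{for every $\phi$-predictable polygon $U$.}
\end{equation}
To see this, use Theorem~\ref{thm:noise} to compare $U$ with each of the countably many polygons with prescribed $t_1$-ranks.

\begin{remark}
The identity $v_\alpha=e^{ic\alpha}$ means that
\[
p_\alpha=\frac{\sin(c(\pi/2-\alpha))}{\sin(c\pi)},\qquad q_\alpha=\frac{\sin(c(\pi/2+\alpha))}{\sin(c\pi)} .
\]
By \eqref{eq:tanaka}, the skewness parameter of $X$ is $p_\alpha/(p_\alpha+q_\alpha)$, and the local time of $|X|$ is $2(p_\alpha+q_\alpha)\ell$, with $p_\alpha+q_\alpha=\cos(c\alpha)/\sin(\pi\gamma^2/8)$. These are the two formulas first proved in \cite[Theorems 1.1 and 1.2]{ASY}. The argument above does not need the value of $\sigma$, so it derives them without LCFT.
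\end{remark}

\section{Conclusion of the proof}\label{sec:conclusion}

A general exploration need not be predictable for any of the curves $\eta_\phi$. We will instead use a separate Brownian motion for each point of $\Pi_N$.

In this section, the outside of a point $w\in\Pi_N$ also includes the label of $w$ and the labeled points of $\Pi$ not in $J(w)$. The \emph{inside} of $w$ is the decorated surface $J(w)$ with the remaining labeled points.

Let $P_0\supset P_1\supset\cdots$ be a finite or infinite random sequence of nonempty subsets of $\Pi_N\setminus J^-(0)$, with $P_{k-1}\setminus P_k=\{w_k\}$. We call it \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\Pi_N\cap J(P_k)=P_k$ for each $k$;
\item for $w\in\Pi_N\setminus J^-(0)$ and each $k$, the outside of $w$ determines whether $w=w_k$, and on this event it determines $w_1,\dots,w_{k-1}$ and $P_k\setminus J(w)$.
\end{enumerate}

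\begin{prop}\label{prop:embed}
Let $(P_k)$ be admissible and let $W_k=J(P_0)\setminus J(P_k)$. On an extension of the probability space there is a planar Brownian motion $B$ with $Z(W_k)=B(\mu(W_k))$ for all $k$. The same is true under $\P[\,\cdot\,|\,E]$ if $\P[E]>0$ and, for each $k$, $\1_E\1_{\{w=w_k\}}$ is determined by the outside of $w$.
\end{prop}

\subsection{Removing one point}

\begin{lemma}\label{lem:cell}
Condition on the decorated surface $\C\setminus J(0)$ and on the points of $\Pi$ in it. For a.e.\ realization, the following holds for every set $Q\subset\Pi_N\setminus J(0)$. Let
\[
C=J(0)\setminus J\big(Q\cup(\Pi_N\cap J(0))\big).
\]
Then $Z(C)$ and $\mu(C)$ are the endpoint and the duration of a planar Brownian motion run until a stopping time of some filtration.
\end{lemma}

\begin{proof}
Let $X,\ell,p,q$ be associated with $\eta_1$ and the $b$-line from $0$, and let $A_t=\int_0^t\1_{\{X>0\}}\,du$. By time change, there are Brownian motions $(\wh L,\wh R)$ and $(\check L,\check R)$, each with the law of $(L^1,R^1)$, such that
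\begin{align*}
\int_0^t\1_{\{X>0\}}\,d(L^1,R^1)&=(\wh L,\wh R)_{A_t},\\
\int_0^t\1_{\{X<0\}}\,d(L^1,R^1)&=(\check L,\check R)_{t-A_t}.
\end{align*}
Let $\wh Z$ be formed from $(\wh L,\wh R)$ in the way that $Z^1$ is formed from $(L^1,R^1)$.

When $X_t>0$, \eqref{eq:tanaka} gives $(\wh L,\wh R)_{A_t}=(L^1_t+q\ell_t,\,X_t-p\ell_t)$. The quantities $A_t$, $L^1_t$, $\ell_t$ and $X_t$ can be read from the two boundary lines of $\eta_1$ at $\eta_1(t)$, run until the left one merges with the left side of $J(0)$ and the right one crosses its right side. By (P3), $\wh Z$ is determined by the surface $J(0)$.

In the same way, the data on which we condition determine $(\check L,\check R)$ and $Z^1|_{(-\infty,0]}$, as well as the positions of the outside Poisson points in the clocks of these two processes. In the clock $A$, the Poisson points in $J(0)$ form an independent Poisson process. Let $(\mcl H_s)$ be the right-continuous filtration generated by the outside data, this Poisson process, and $\wh Z|_{[0,s]}$. By (P3), $\wh Z$ is a planar Brownian motion for $(\mcl H_s)$.

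Let $\tau_s=\inf\{t:A_t>s\}$. We claim that $\mcl H_s$ determines $\tau_s$, the path $Z^1|_{(-\infty,\tau_s]}$, and the $t_1$-times of the Poisson points visited by then. Skorokhod's reflection lemma, applied to \eqref{eq:tanaka}, gives
\[
p\ell_t=-\inf_{[0,A_t]}\wh R,\qquad q\ell_t=-\inf_{[0,t-A_t]}\check L .
\]
So $\ell_{\tau_s}$ is $\mcl H_s$-measurable. For a.e.\ $s$, the time $\tau_s$ lies in a positive excursion of $X$, and no other excursion occurs at the same local time. Then $\tau_s-s$ is the first time at which $\check L$ hits $-q\ell_{\tau_s}$. By right continuity, $(\tau_s)$ is adapted to $(\mcl H_s)$. It determines $A$ on $[0,\tau_s]$, and $(L^1,R^1)_t=(\wh L,\wh R)_{A_t}+(\check L,\check R)_{t-A_t}$. This proves the claim.

By the claim and Lemma~\ref{lem:adapted}, the process $s\mapsto\1_{J(z)}(\eta_1(\tau_s))$ has an $(\mcl H_s)$-predictable version for each Poisson point $z$. For each finite nonempty set $S$ with prescribed $t_1$-ranks, \eqref{eq:stokes} and a time change give
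\[
Z\big(J(0)\setminus J(S)\big)=\int_0^\infty\1\{\eta_1(\tau_s)\notin J(S)\}\,d\wh Z_s .
\]
These countably many identities hold under the conditional law, for a.e.\ realization of the outside.

Fix such a realization and a set $Q$. The process $g_s=\1_C(\eta_1(\tau_s))$ has a predictable version, and by Lemma~\ref{lem:basic}(c), $C$ is one of the polygons above. The local property gives $Z(C)=\int_0^\infty g\,d\wh Z$. Also $\mu(C)=\int_0^\infty g_s^2\,ds$. The Dambis--Dubins--Schwarz theorem for conformal martingales completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Consider the measure $\P(d\omega)\mu(dw)$ restricted to $\{w\notin J^-(0)\}$. Write $w=\eta_1(t)$ and use (P2). Seen from $w$, this measure describes a decorated cone rooted at $w$, with a second point (the old origin) sampled from $\mu$ on $\C\setminus J(w)$. By (P3) and the Mecke formula,
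\[
\E\sum_{w\in\Pi_N\setminus J^-(0)}F_wG_w=\E[G_0]\ \E\sum_{w\in\Pi_N\setminus J^-(0)}F_w
\]
whenever $F_w$ is a non-negative function of the outside of $w$ and $G_w$ is a non-negative function of its inside. By (A2), we may include the factor $\1_{\{w=w_k\}}$ in $F_w$. So, given that $w_k$ exists, its inside is independent of its outside and has the law of the inside of $0$. Moreover, the law of $\C\setminus J(w_k)$ with its Poisson points is absolutely continuous with respect to that of $\C\setminus J(0)$.

Let $C_k=J(P_{k-1})\setminus J(P_k)$ and $\Delta_k=(Z(C_k),\mu(C_k))$. Set $\Delta_k=0$ if $w_k$ does not exist. By (A1), $P_k$ contains all the other points of $\Pi_N\cap J(w_k)$. We can thus apply Lemma~\ref{lem:cell} with $Q=P_k\setminus J(w_k)$. Given the outside of $w_k$, it shows that $\Delta_k$ is the endpoint and duration of a stopped planar Brownian motion $\beta_k$. If $w_k$ does not exist, we let $\beta_k$ be the trivial path.

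For $j<k$, both $J(P_{j-1})$ and $J(P_j)$ are unions of $J(w_k)$ and sectors of points outside $J(w_k)$. By (A2), the outside of $w_k$ determines which points these are. The boundaries of the two unions consist of parts of $\partial J(w_k)$ and of initial segments of lines from those points which do not cross into $J(w_k)$. By (P3) and Lemma~\ref{lem:basic}(d), the outside of $w_k$ determines $\Delta_j$. Hence $\beta_k$ is a stopped Brownian motion also under the conditional law given $\Delta_1,\dots,\Delta_{k-1}$.

Given everything else, sample independent paths $\beta'_k$, where $\beta'_k$ has the conditional law of $\beta_k$ given $\Delta_1,\dots,\Delta_k$. Then $\beta_k'$ has endpoint and duration $\Delta_k$. Given $\beta'_1,\dots,\beta'_{k-1}$, it has the conditional law of $\beta_k$ given $\Delta_1,\dots,\Delta_{k-1}$, so it is a stopped Brownian motion. Concatenate these paths, and continue with an independent Brownian motion if their total duration is finite. By L\'evy's characterization, the result is a planar Brownian motion $B$. Since $W_k$ is the disjoint union of $C_1,\dots,C_k$, additivity gives $Z(W_k)=B(\mu(W_k))$.

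For the last assertion, include the factor $\1_E$ in $F_w$ as well.
\end{proof}

\subsection{Convergence of the staircase lengths}

We return to the exploration $T$. By monotonicity, $D^N_t\subset\{T>t\}$. A point $y$ lies in $D^N_t$ whenever $T(\pi_N(y))>t$, so Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:increase}
D^N_t\uparrow\{T>t\}\qquad\text{a.s.\ as }N\to\infty .
\end{equation}
For fixed $t$, choose $z$ with $\{0<T\le t\}\subset J(z)$, and choose $w^*\in\Pi_1$ with $T(w^*)>t$. Every $U^N_t$ lies in the bounded set
\[
K=J(z)\setminus J(w^*).
\]
By bounded convergence,
\begin{equation}\label{eq:area}
\mu\big(U^N_t\,\triangle\,\{0<T\le t\}\big)\to0\qquad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:cauchy}
For each $t$, the sequence $Z^N_t$ is Cauchy in probability.
\end{lemma}

\begin{proof}
Let $N<N'$. The polygons $U_t^N$ and $U_t^{N'}$ differ by two thin layers, one along each of the boundaries at times $0$ and $t$. These layers may be unbounded, so we cut them off in a way which does not look ahead.

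For $M>0$, let $m\le-M$ be the largest time with $\mu(J^-(0)\cap\{t_1>m\})=M$. For $s\in\{0,t\}$ and $r\in\R$, put
\[
P_s(r)=\Pi_{N'}\cap\big(D^N_s\cup\{T>s,\ t_1>r\}\big),\qquad V_s=J(P_s(m))\setminus J(P_s(M)).
\]

\emph{Step 1: $Z(V_s)$ is small.} Starting from $P_s(m)$, remove the points of $P_s(m)\setminus P_s(M)$ in increasing order of $t_1$. We check that this sequence is admissible for $\Pi_{N'}$. Condition (A1) holds by monotonicity.

For (A2), note that the outside of $w$ determines whether $T(w)>s$. If so, then by Definition~\ref{def:expl}(iii) it determines $\{T>s\}\setminus J(w)$. By Lemma~\ref{lem:basic}(d), it then determines $D^N_s\setminus J(w)$ and whether $w\in D^N_s$. Finally, both $J^-(0)$ and $\{t_1<t_1(w)\}$ are disjoint from $J(w)$. So the outside determines $t_1(w)^+$, and it determines which of the points with $t_1\le t_1(w)$ satisfy $t_1>m$. This gives (A2).

Choose $z'$ with $\eta_1([m,M])\subset J(z')$. Then
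\[
V_s\subset\big(J(z')\setminus J(w^*)\big)\cap\big(\{T>s\}\setminus D^N_s\big).
\]
By \eqref{eq:increase}, $\mu(V_s)\to0$ a.s.\ as $N\to\infty$, uniformly in $N'$. By Proposition~\ref{prop:embed}, for all $\epsilon,\rho>0$,
\[
\P[|Z(V_s)|>\epsilon]\le\P[\mu(V_s)>\rho]+\P\Big[\sup_{[0,\rho]}|B|>\epsilon\Big].
\]
So for fixed $M$, $Z(V_s)\to0$ in probability as $N\to\infty$, uniformly in $N'$.

\emph{Step 2: the cutoff has no effect.} Choose $y\in\Pi_1$ with $K\subset J^-(y)$. Let $G_M$ be the event that $m<t_1<M$ on the bounded set $J^-(y)\setminus J^-(0)$. This event does not depend on $N$ or $N'$, and $\P[G_M]\to1$ as $M\to\infty$. We claim that on $G_M$,
\begin{equation}\label{eq:layers}
\1_{U^{N'}_t}-\1_{U^N_t}=\1_{V_0}-\1_{V_t}.
\end{equation}
On $J(w^*)$ all four terms vanish. Off $J(z)$, the sectors of points with $0<T\le t$ play no role, so the left side vanishes and $V_0$ agrees with $V_t$. It remains to consider $K$. A Poisson point with $T>0$ whose sector meets $K$ lies in $J^-(y)\setminus J^-(0)$, so it has $m<t_1<M$. Hence $V_s\cap K=(D^{N'}_s\setminus D^N_s)\cap K$, which gives \eqref{eq:layers} on $K$.

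By \eqref{eq:layers} and Proposition~\ref{prop:stokes}, $Z^{N'}_t-Z^N_t=Z(V_0)-Z(V_t)$ on $G_M$. The lemma follows from Step 1 by letting $N\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:link}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Definition~\ref{def:expl}(i), the values of $T$ on $\Pi_N\cap\{0<T<\infty\}$ form a Poisson process of rate $N$. List these points as $w_1,w_2,\dots$ in increasing order of $T$. Put $P_0=\Pi_N\cap\{T>0\}$ and $P_k=\Pi_N\cap\{T>T(w_k)\}$. Conditions (ii) and (iii) of the definition give (A1) and (A2), respectively. Proposition~\ref{prop:embed} provides planar Brownian motions $B^N$ with
\[
Z^N_t=B^N\big(\mu(U^N_t)\big)\qquad\text{for all }t\ge0 .
\]
By \eqref{eq:area} and monotonicity in $t$, we have $\mu(U^N_t)\to t$ locally uniformly. Since the $B^N$ all have the same law, $Z^N-B^N\to0$ locally uniformly in probability. By Lemma~\ref{lem:cauchy}, $B^N_t$ converges in probability for each $t$. Using again that the $B^N$ have the same law, the convergence is locally uniform and the limit $Z$ is a planar Brownian motion. This proves \eqref{eq:goal}, and hence \eqref{eq:cov}.

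Next let $\Pi'$ be a conditionally independent copy of $\Pi$. Both $(\Pi_N,\Pi_N\cup\Pi'_N)$ and $(\Pi'_N,\Pi_N\cup\Pi'_N)$ have the conditional law of $(\Pi_N,\Pi_{2N})$. By Lemma~\ref{lem:cauchy}, the limits obtained from $\Pi$ and from $\Pi'$ agree a.s. So $Z$ is a function of $(h,\wh h,\xi)$.

Finally, let $E$ be as in the statement, with $\P[E]>0$. The function $(T-t)^+$ is a $\theta$-exploration, and its limit process is $Z_{t+\cdot}-Z_t$. By the last assertion of Proposition~\ref{prop:embed}, the first paragraph applies to it under $\P[\,\cdot\,|\,E]$. Thus $Z_{t+\cdot}-Z_t$ is a planar Brownian motion given $E$, which is the required independence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
By Lemma~\ref{lem:adapted}, the sets $D^N_0$ and $D^N_\tau$ are $\phi$-predictable. So \eqref{eq:stokes} gives $Z^N_\tau=\int\1_{U^N_\tau}\,dZ^\phi$. The left side converges in probability to $Z_\tau$, by locally uniform convergence. The proof of \eqref{eq:area} applies with $\tau$ in place of $t$, so the right side converges in probability to $\int\1_{\{0<T\le\tau\}}\,dZ^\phi$.
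\end{proof}

\end{document}
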